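\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\tM}{\widetilde{\mathcal{M}}}
\newcommand{\hg}{\widehat{\mathfrak{g}}}
\newcommand{\hh}{\widehat{\mathfrak{h}}}
\newcommand{\hV}{\widehat{\mathcal{V}}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\one}{\mathds{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathsf{id}}
\newcommand{\ev}{\mathsf{ev}}
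\newcommand{\tr}{\mathsf{tr}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\Cl}{\mathsf{Cl}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\End}{\mathsf{End}}
\def\Ai{$A_\infty$}

\begin{document}

\title{Categorical Enumerative Invariants under\\ arbitrary Morita equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Amorim and Tu proved that Categorical Enumerative Invariants (CEI) are preserved by a Morita equivalence that matches two unital extended Calabi--Yau structures. We remove both the unitality and the matching hypotheses. For any Morita equivalence of smooth and proper categories, and any Calabi--Yau structures and splittings on the two sides, a universal formula expresses the CEI of one side in terms of those of the other, in every genus. As tensors in cyclic homology, the two sets of invariants coincide exactly when the equivalence matches the chosen data.

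The main step is to show that CEI depend rationally on the Calabi--Yau structure, and that changing this structure acts on them by a translation.
\end{abstract}

\section{Introduction}

Throughout, $\K$ denotes a field of characteristic zero, and $\CC$ denotes a small $\Z/2\Z$-graded \Ai-category over $\K$ which is
\begin{quote}
($\dagger$) unital, smooth and proper.
\end{quote}
Costello \cite{Cos2} and C\u ald\u araru--Tu \cite{CT} attach \emph{Categorical Enumerative Invariants} (CEI) to a smooth cyclic \Ai-algebra with a splitting of its non-commutative Hodge filtration. These are expected to recover the Gromov--Witten invariants of a symplectic manifold from its Fukaya category. To use them in mirror symmetry, one has to know how they behave under equivalences of categories.

Amorim and Tu \cite{AT} gave the first answer. Their \emph{extended Calabi--Yau structures} are pairs $(\omega,s)$ of a weak Calabi--Yau structure and a splitting. Such a pair is \emph{unital} if the higher residue pairing $\langle\one_X,s(\omega)\rangle_{\sf hres}$ is a constant for all $X$ in some split-generating subcategory of $\tw^\pi\CC$. They define the CEI of a unital pair through a cyclic model of the strong Calabi--Yau structure $s(\omega)$. Their main theorem \cite[Theorem 1.1]{AT} says that a Morita equivalence carrying one unital pair to another preserves CEI.

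The requirement that the pairs be matched is a serious one. For instance, a change of coordinates identifies two categories of matrix factorizations, but it multiplies the volume form by a Jacobian. In this paper we determine what an \emph{arbitrary} Morita equivalence does to CEI.

\subsection{Main results}

Fix $d\in\Z/2\Z$. Write $HC$ for the cyclic homology of $\CC$ shifted by $d$, and put $E=HC^\vee$. Let $\psi:E\to E$ be the transpose of the periodicity operator $u$. A strong Calabi--Yau structure of parity $d$ is a non-degenerate even element $\Omega\in E$.

Let $\tM^d_\CC$ be the set of all pairs $(\Omega,s)$, where $\Omega$ is such a structure and $s$ is a splitting. No relation between the two is imposed. A splitting can exist only when the Hodge-to-de-Rham spectral sequence degenerates, so we do not list degeneration as a separate hypothesis. We regard CEI as tensors in $\Sym^nHC$, and hence as symmetric multilinear forms on $E$. Unless stated otherwise, $n\geq1$ and $2g-2+n>0$.

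\begin{thm}\label{thm:def}
Every extended Calabi--Yau structure is unital. Moreover, there are invariants $F_{g,n}^{\CC,\Omega,s}\in\Sym^nHC$ for all $(\Omega,s)\in\tM^d_\CC$, which are those of \cite{AT} when $\Omega=s(\omega)$. They satisfy $f_*F_{g,n}^{\CC,\Omega,s}=F_{g,n}^{\DD,f_*\Omega,f_*s}$ for every quasi-equivalence $f:\tw^\pi\CC\to\tw^\pi\DD$.
\end{thm}

This needs only a short addition to the arguments of \cite{AT}. Most of the paper is spent on the next result.

\begin{thm}\label{thm:transl}
Let $(\Omega,s)\in\tM^d_\CC$ and let $v\in E$ be even. There is a polynomial $\delta$ such that $\Omega+tv$ is non-degenerate exactly when $\delta(t)\neq0$. The function $t\mapsto F_{g,n}^{\CC,\Omega+tv,s}$ is given by an element of $\Sym^nHC\otimes\K[t,\delta^{-1}]$, and
\begin{equation}\label{eq:deriv}
\frac{d}{dt}F_{g,n}^{\CC,\Omega+tv,s}(a_1,\dots,a_n)=-F_{g,n+1}^{\CC,\Omega+tv,s}(\psi v,a_1,\dots,a_n)
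\end{equation}
for all $a_1,\dots,a_n\in E$.
\end{thm}

Now take two pairs $(\Omega,s)$ and $(\Omega',s')$. Put $F=F^{\CC,\Omega,s}$ and $T=\psi(\Omega-\Omega')$. Theorem~\ref{thm:transl} shows that
\begin{equation}\label{eq:series}
\sum_{m\geq0}\frac{t^m}{m!}\,F_{g,n+m}(T,\dots,T,a_1,\dots,a_n)
\end{equation}
is the Taylor series of a rational function with no pole at $t=1$. Denote its value there by $(\mathcal T_TF)_{g,n}(a_1,\dots,a_n)$. Corollary~\ref{cor:finite} describes cases in which the sum is finite.

The splitting $s$ gives a section $\sigma_s$ of the projection from periodic cyclic homology to $HC$, whose image is $\mathsf{Im}(s)[u^{-1}]$. The two splittings therefore define a symmetric form
\[P(x,y)=\langle\sigma_{s'}x,\sigma_sy\rangle_{\sf res}\]
on $HC$. For any collection $F$ of symmetric tensors, let $(\mathcal G_PF)_{g,n}$ be the sum over connected stable graphs of genus $g$ with $n$ legs, weighted by $1/|\mathsf{Aut}|$, with $F$ at the vertices and $P$ on the edges.

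\begin{thm}\label{thm:main}
Let $\CC$ and $\DD$ satisfy $(\dagger)$, and let $f:\tw^\pi\CC\to\tw^\pi\DD$ be any quasi-equivalence. Take arbitrary pairs $(\Omega,s)\in\tM^d_\CC$ and $(\Omega_\DD,s_\DD)\in\tM^d_\DD$. Write $(\Omega_\DD,s_\DD)=f_*(\Omega',s')$, and define $T$ and $P$ as above.
\begin{enumerate}
\item[(a)] In every genus we have
\[F^{\DD,\Omega_\DD,s_\DD}=f_*\,\mathcal G_P\,\mathcal T_T\,F^{\CC,\Omega,s}.\]
\item[(b)] The equality of tensors $F_{g,n}^{\DD,\Omega_\DD,s_\DD}=f_*F_{g,n}^{\CC,\Omega,s}$ holds for all $(g,n)$ if and only if it holds for $g=0$ and all $n$, if and only if $(\Omega',s')=(\Omega,s)$.
\end{enumerate}
\end{thm}

Thus the CEI of one category with one choice of data determine the CEI of its whole Morita class with every choice of data. The theorem of Amorim--Tu is the case $\Omega=\Omega'=s(\omega)$ and $s=s'$.

The operator $\mathcal G_P$ is Givental's action \cite{Giv}, and its compatibility with CEI is due to C\u ald\u araru--Tu \cite[Proposition 6.13]{CT}. The operator $\mathcal T_T$ is the counterpart of Givental's dilaton shift, and \eqref{eq:deriv} is a form of the background independence of Sen--Zwiebach \cite{SZ}. Shen and Tu \cite{ST} proved dilaton, string and divisor equations for CEI, which Tu \cite{Tu2} used to prove background independence for Calabi--Yau $3$-folds. The dilaton equation is the case $v=\Omega$ of \eqref{eq:deriv}. As explained in \cite{HY}, the divisor equation requires the splitting to remain compatible with the Calabi--Yau structure, which fails along a general line $\Omega+tv$.

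The closest earlier result is due to He and Yang \cite{HY}. They deduced the translation formula from the divisor equation for products of Clifford algebras and $T\in\psi^2E$. They also report an earlier related translation formula of Tu, communicated privately, which we have not seen. Our proof needs no semisimplicity, allows the weak Calabi--Yau structure to vary, and does not use \cite{ST}.

\subsection{Strategy of the proof}

The obstruction to a unital cyclic model is the pairing of $\Omega$ with the class of the unit. As in $K$-theory, this class vanishes on $X\oplus X[1]$. Hence a single algebra carries cyclic models for all Calabi--Yau structures, and these models vary rationally. This gives Theorem~\ref{thm:def} and the rationality in Theorem~\ref{thm:transl}.

To prove \eqref{eq:deriv} we lift both sides to ribbon graphs with one special vertex. Each side then comes from a first order deformation of the string vertices which does not depend on $\CC$. These deformations are controlled by the groups $H_{6g-6+2n}(M_{g,n+1})_{S_n}$, and only the one with $(g,n)=(0,3)$ is non-zero. So the two sides of \eqref{eq:deriv} differ by a universal constant, which we read off from the ground field. The use of homological vanishing to identify string vertices goes back to Costello \cite{Cos2}, and forgetful maps on graphs are central to \cite{ST}.

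\subsection{Organization of the paper}

Section~\ref{sec:models} constructs the cyclic models. Section~\ref{sec:cei} reviews CEI and proves Theorem~\ref{thm:def}. Section~\ref{sec:univ} contains the arguments with ribbon graphs. Theorems~\ref{thm:transl} and~\ref{thm:main} are proved in Section~\ref{sec:morita}, and Section~\ref{sec:app} gives applications.

\subsection{Conventions and Notations}

We follow the conventions of \cite{AT}. Thus $L=C^{red}_\bullet(\CC)[d]$ has operators $b$ and $B$, and $L_+=L[[u]]$ and $L_-=L((u))/uL_+$ have differential $b+uB$. We put $H=H_\bullet(L,b)$, and $HC=H_\bullet(L_-)$. A splitting is an even section $s:H\to H_\bullet(L_+)$ with $\langle s\alpha,s\beta\rangle_{\sf hres}=\langle\alpha,\beta\rangle_{\sf Muk}$. The pairing $\langle-,-\rangle_{\sf res}$ is the symplectic pairing on $L((u))$, for which $uL_+$ and $L[u^{-1}]$ are isotropic.

The Mukai pairing is non-degenerate \cite{Shk} and Morita invariant \cite{She}. The constant term of $\langle-,-\rangle_{\sf hres}$ identifies $H_\bullet(L_+)$ with $E$, so a splitting gives an isomorphism $H[[\psi]]\cong E$. The insertion written $\alpha u^k$ in \cite{AT} is our $\psi^ks(\alpha)$. We write $\omega\in E/\psi E=H$ for the image of $\Omega$. For $a\in E$ we let $\partial_a$ be contraction with $a$ on $\Sym\,HC$, and $F(a_1,\dots,a_n)=\partial_{a_1}\cdots\partial_{a_n}F$.

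Parities of Hochschild cochains are the shifted ones, so $\m$ is odd. The Lie derivative along a cochain $Z$ is $\Lie_Z$. Finally, $\eps$ is an even variable with $\eps^2=0$.

\section{Calabi--Yau structures and cyclic models}\label{sec:models}

\subsection{Unitality}

A unital cyclic category has a trace $\tr:L_-\to\K$. It sends a chain $x_0$ of length zero to $\langle\one,x_0\rangle$, and it kills longer chains and negative powers of $u$. Its class is the Calabi--Yau structure defined by the pairing \cite[Example 2.27]{AT}.

\begin{defn}
A \emph{cyclic model} of $(\CC,\Omega)$ is a minimal, unital, cyclic category $\cA'$ with a unital quasi-isomorphism $G:\cA'\to\cA$ to a split-generating full subcategory $\cA\subset\tw^\pi\CC$, such that $G^*\Omega=[\tr]$.
\end{defn}

We use the following results of Amorim--Tu. Suppose that a class $\Omega\in E$ satisfies
\begin{equation}\label{eq:unital}
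\Omega(u^{-k}[\one_X])=0\qquad\text{for all }k>0\text{ and }X\in\cA.
\end{equation}
Then, on a minimal model of $\cA$, it is represented by a cocycle $\varrho$ in the complex of unital closed two-forms \cite[Corollary 3.4, Proposition 3.7]{AT}. The leading term of this cocycle is $\varrho_{0,0}(x,y)=\pm\Omega(\m_2(x,y))$. If $\varrho_{0,0}$ is non-degenerate, the unital Darboux theorem \cite[Proposition 3.9]{AT} produces a cyclic model with pairing $\varrho_{0,0}$. For $\Omega=s(\omega)$, condition \eqref{eq:unital} is the unitality of $(\omega,s)$ with respect to $\cA$.

\begin{lem}\label{lem:double}
For every $X\in\tw^\pi\CC$, the class $[\one_{X\oplus X[1]}]$ vanishes in negative cyclic homology. Hence the objects $X\oplus X[1]$ form a split-generating subcategory on which \eqref{eq:unital} holds for every $\Omega\in E$, and also for $k=0$.
\end{lem}

\begin{proof}
Model $\tw^\pi\CC$ by perfect modules, so that $X\oplus X[1]=X\otimes\K^{1|1}$. The unit of this object is the image of $1$ under a strict unital morphism from $\End(\K^{1|1})$. The supertrace, extended by zero to chains of positive length, is a map $C^{red}_\bullet(\End(\K^{1|1}))\to\K$ which kills the images of $b$ and $B$. It is a quasi-isomorphism by Morita invariance of Hochschild homology, so it induces an isomorphism on negative cyclic homology. It sends $1$ to the superdimension of $\K^{1|1}$, which is zero.
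\end{proof}

Since $\CC$ is smooth, its diagonal bimodule is built from finitely many representable bimodules. By properness, the sum $X$ of the objects involved is a split generator. We fix a minimal unital model $A$ of the endomorphism algebra of $X\oplus X[1]$. It is finite dimensional, and we identify its Hochschild invariants with those of $\CC$.

\subsection{Cyclic models in families}

In this subsection $d$ is even, $\Omega$ is a strong Calabi--Yau structure, and $v\in E$ is even. Let $\delta(t)$ be the determinant of the pairing $(\Omega+tv)(\m_2(-,-))$ on $A$. Thus $\Omega+tv$ is non-degenerate exactly when $\delta(t)\ne0$.

\begin{lem}\label{lem:family}
Over $R=\K[t,\delta^{-1}]$ there is a minimal, unital, cyclic algebra $A_t$ with a unital \Ai-isomorphism $G_t:A_t\to A\otimes R$, which specializes to a cyclic model of $\Omega+tv$ at every $t\in\K$ with $\delta(t)\neq0$.
\end{lem}

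\begin{proof}
By Lemma~\ref{lem:double}, the classes $\Omega$ and $v$ are represented by unital cocycles $\varrho^\Omega$ and $\varrho^v$. Apply the proof of \cite[Proposition 3.9]{AT} to $\varrho^\Omega+t\varrho^v$. That proof constructs a vector field and its flow arity by arity. It only inverts the leading pairing and divides by integers, so it can be carried out over $R$, and it commutes with specialization.
\end{proof}

\begin{lem}\label{lem:first}
Set $t=\eps$, and let $\m$ be the \Ai-structure of $A_0$. After a linear change of basis in $A_\eps$, its pairing and unit are those of $A_0$, and $G_0^{-1}G_\eps=\id+\eps Z$ for an even reduced cochain $Z=(Z_k)_{k\geq1}$. The \Ai-structure of $A_\eps$ is $\m+\eps[\m,Z]$, the cochain $[\m,Z]$ is cyclic, and
\[G_0^*v=-[\tr\circ\Lie_Z].\]
\end{lem}

\begin{proof}
The derivative of the pairing takes the value $\pm v([\one])=0$ on $(\one,\one)$. It is therefore the symmetrization of an even bilinear form $\langle Y-,-\rangle$ with $Y\one=0$. The map $\id+\eps Y$ is the required change of basis.

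Now $G_0^{-1}G_\eps$ is unital and equals the identity modulo $\eps$, so it has the stated form. The functor equation gives the \Ai-structure, and its cyclicity gives that of $[\m,Z]$. For each $x\in HC$, the identity $\tr\big((G_t)_*^{-1}x\big)=\Omega(x)+tv(x)$ holds at infinitely many points, hence in $R$. The map on chains induced by $\id+\eps Z$ is $\id+\eps\Lie_Z$, and the last formula follows.
\end{proof}

\section{Definition of the invariants}\label{sec:cei}

We recall the construction of \cite{CCT,CT}, as summarized in \cite[Section 4]{AT}, keeping track of its naturality. We need ribbon graphs only for even $d$.

\subsection{Ribbon graphs and DGLAs}\label{subsec:graphs}

Let $\PP(g,k,l)=C^{\sf comb}_\bullet(M^{\sf fr}_{g,k,l})$ for $k\geq1$, annuli included. It is spanned by oriented, connected ribbon graphs of genus $g$ with the following structure.
\begin{itemize}
\item[--] There are $k$ boundary cycles, each with one input leaf.
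\item[--] There are $l$ white vertices, each with a starting half-edge. The other vertices are black, of valence at least three.
\item[--] Any other leaf is a starting half-edge. We call it a \emph{unit leaf}.
\end{itemize}
A black vertex of valence $p$ has degree $p-3$, and a white one has degree $p-1$. The differential $\partial$ expands a vertex. If this moves a unit leaf to a black vertex, the result is zero, unless that vertex is trivalent, in which case the leaf and the vertex are erased. These complexes form a dg properad, which models the sewing of framed Riemann surfaces \cite{Cos1,WW,ES}.

A unital cyclic algebra defines a morphism of dg properads $\rho:\PP\to\End(L)$ \cite{Cos1,KS,WW}. One places the first letter of each input on its leaf, and attaches the other letters to the corners of its boundary cycle in all order-preserving ways. One then puts the inverse pairing on edges, $\one$ on unit leaves and $\langle\m(\cdots),-\rangle$ on black vertices, and reads the outputs at the white vertices. The signs are Koszul signs, and the orientation fixes the overall sign. Only the \Ai, unit and cyclicity relations are used in checking that $\rho$ is a morphism. So the same holds for algebras over a commutative dg algebra $R$, with $\m_1=d_R$; compare \cite[Theorem 5.6]{AT}.

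Let $\mathcal Q$ be a dg properad with closed elements $B\in\mathcal Q(1,1)$ and $M\in\mathcal Q(2,0)$, of degrees one and zero, such that
\begin{equation}\label{eq:annuli}
B\circ B=0,\qquad M\text{ is symmetric},\qquad M\circ_1B=M\circ_2B.
\end{equation}
In \cite[Section 2]{CCT} a DGLA $\hg(\mathcal Q,M)$ is attached to these data, naturally in $\mathcal Q$. It is built from the homotopy quotients $\mathcal Q(k,l)_{\sf hS}$, $k\ge1$, by the $k+l$ circle actions and by $S_k\times S_l$, with $S_k$ twisted by the sign. Its differential is $\eth+\iota+\hbar\Delta$. Here $\eth$ is the equivariant differential, $\iota$ turns an output into an input using $M$, and $\Delta$ joins two outputs using $M\circ_1B$. Its bracket joins outputs to inputs through $B$.

In $\PP$ we take $B$ to be the graph of Connes' operator, and $M$ to be the Mukai graph, a circle with one leaf on each side. For properads of graphs we only consider series $\sum x_{g,k,l}\hbar^g\lambda^{2g-2+k+l}$ over stable types. The \emph{string vertex} is a Maurer--Cartan element $\hV\in\hg(\PP,M)$, of degree $-1$. Giving $u^{-1}$ degree two and ignoring shifts, this degree condition means
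\begin{equation}\label{eq:degree}
\deg\hV_{g,k,l}=6g-6+2(k+l)+(k-1).
\end{equation}

\subsection{Trivializations}

Fix the complex $L$ of a smooth and proper category, a splitting $s$, and a chain level lift $S=\id+O(u)$ of $s$. Let $R$ be a commutative dg algebra. Let $\mu$ be an even $R$-bilinear chain pairing on $L\otimes R$ which satisfies \eqref{eq:annuli} and induces a perfect pairing on $H\otimes H_\bullet(R)$. We obtain the DGLA $\hh(\mu)=\hg(\End_R(L\otimes R),\mu)$. We also have the DGLA $\mathfrak h^+(\mu)$ on $(\Sym^{\geq1}L_-\otimes R)[[\hbar,\lambda]][1]$, defined by the BV operator $\Delta$.

There is a morphism $\bar\iota:\mathfrak h^+(\mu)\to\hh(\mu)$. It is a quasi-isomorphism by the argument of \cite[Lemma 4.4]{CCT}: on $\eth$-homology, $\iota$ is the Koszul differential of a perfect pairing.

Let $\sigma_S:L_-\to L((u))$ be the chain map $S\pi_{\leq0}S^{-1}$, where $\pi_{\le 0}$ discards positive powers of $u$. Let $h_S$ be the symmetrization of $\langle\sigma_Sx,y\rangle_{\sf res}$, computed with $\mu$ for $x,y\in L[u^{-1}]$. It is a null-homotopy of the pairing that defines $\Delta$. Summing over connected graphs with $h_S$ on the edges gives an $L_\infty$-morphism $K^S$ from $\mathfrak h^+(\mu)$ to the same space with differential $b+uB+d_R$ and zero bracket \cite{CT}.

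Given a Maurer--Cartan element $x\in\hh(\mu)$, choose a Maurer--Cartan element $\beta$ with $\bar\iota\beta$ gauge equivalent to $x$, and put
\[\Phi(\mu,x)=[K^S_*\beta]\in\big(\Sym^{\geq1}HC\otimes H_\bullet(R)\big)[[\hbar,\lambda]].\]
The CEI of a cyclic category are given by \cite[Section 4.2]{AT}
\[F=\sum F_{g,n}\hbar^g\lambda^{2g-2+n}=\Phi\big(\rho(M),\rho(\hV)\big).\]

\begin{lem}\label{lem:Phi}
The class $\Phi(\mu,x)$ depends only on the gauge class of $x$, and has the following properties.
\begin{enumerate}
\item[(1)] It is natural in $R$. In particular, for $R=\K[\eps][z,dz]$ its specializations at $z=0$ and $z=1$ agree.
\item[(2)] Let $\mu$ and $x$ be defined over $\K$, and let $a:L_-\to\K$ be an even chain map. Let $\partial_a$ act on $\hh(\mu)$ by contracting one output with $a$. Then
\[\Phi(\mu,x+\eps\lambda^{-1}\partial_ax)=(\id+\eps\lambda^{-1}\partial_a)\,\Phi(\mu,x).\]
\end{enumerate}
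\end{lem}

\begin{proof}
The gauge class of $x$ determines that of $\beta$, and hence the homology class of $K^S_*\beta$. Both $\bar\iota$ and $K^S$ are natural in $R$, and the two specializations in (1) agree on $H_\bullet(R)$.

For (2), each of $\iota$, $\bar\iota$, $\Delta$, the brackets and $K^S$ is a sum over ways of contracting some outputs. The operator $\partial_a$ is a sum over ways of contracting one more. Hence $\id+\eps\lambda^{-1}\partial_a$ is an automorphism of both DGLAs which commutes with $\bar\iota$ and $K^S$. Here we work in the pronilpotent ideals generated by $\lambda$ and $\eps$, which it preserves.
\end{proof}

The next statement is the graph form of \cite[Proposition 6.13]{CT}. It holds in both parities.

\begin{prop}\label{prop:giv}
For a unital cyclic category with splittings $s$ and $s'$, we have $F^{s'}=\mathcal G_PF^s$.
\end{prop}

\begin{proof}
The element $\beta$ does not depend on the splitting. Write $h_{S'}=h_S+(h_{S'}-h_S)$ on every edge, and collapse the edges carrying $h_S$. This expresses $K^{S'}_*\beta$ as the graph sum with vertices $K^S_*\beta$ and edges $h_{S'}-h_S$. The map $\sigma_{S'}-\sigma_S$ takes values in the isotropic subspace $uL_+$, so
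\[\langle(\sigma_{S'}-\sigma_S)x,y\rangle_{\sf res}=\langle(\sigma_{S'}-\sigma_S)x,\sigma_Sy\rangle_{\sf res}.\]
This is a chain pairing. It induces $P$ on homology, because the image of $\sigma_s$ is isotropic.
\end{proof}

\subsection{CEI of an arbitrary pair}

Let $\cA'$ be a unital cyclic category of odd parity, and let $\Cl$ be the Clifford algebra on one odd generator. In \cite[Appendix B]{AT} there is a quasi-isomorphism $p:L^{\cA'\otimes\Cl}\to L^{\cA'}$, which multiplies the Clifford factors and takes their trace. It commutes with $B$, reverses the sign of the Mukai pairing, and transports $s$ to a splitting $s^\otimes$. Its formula shows that it is natural for unital \Ai-functors and that $\tr_{\cA'\otimes\Cl}=\tr_{\cA'}\circ p$. Written for tensors, \cite[Theorem B.7]{AT} states
\begin{equation}\label{eq:cliff}
p_*F_{g,n}^{\cA'\otimes\Cl,s^\otimes}=(-1)^{1-g}F_{g,n}^{\cA',s}.
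\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:def}]
Lemma~\ref{lem:double} gives the first claim, and shows that every $\Omega$ has a cyclic model. Define $F^{\CC,\Omega,s}$ by transporting $s$ to such a model and pushing its CEI forward. Independence of the model follows the proof of \cite[Lemma 5.10]{AT}. We go through it to see that no relation between $\Omega$ and $s$ is needed.

Let $d$ be even, and take two models on the same $\cA$. By \cite[Proposition 3.13]{AT}, the isomorphism between them becomes cyclic after composition with a Moser flow. This flow is generated by coboundaries $[\m,Y^t]$ of reduced cochains. Since $\Lie_{[\m,Y^t]}=[b+uB,\Lie_{Y^t}]$, it acts trivially on all versions of cyclic homology. Cyclic isomorphisms preserve CEI for every splitting \cite[Corollary 5.9]{AT}, so the two models give the same answer. The odd case follows from \eqref{eq:cliff}.

If $\cA_1$ and $\cA_2$ both carry cyclic models, their union satisfies \eqref{eq:unital}. A cyclic model of the union restricts to models of $\cA_1$ and $\cA_2$. Full inclusions that induce isomorphisms on Hochschild homology preserve CEI for every splitting \cite[Proposition 5.1]{AT}. So the choice of $\cA$ does not matter either.

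Finally, we may take $f$ to be unital. Composing a one-object cyclic model of $(\CC,\Omega)$ with $f$ gives a cyclic model of $(\DD,f_*\Omega)$.
\end{proof}

The sign in \eqref{eq:cliff} does not depend on $n$, and $p$ commutes with $u$. Hence Theorems~\ref{thm:transl} and~\ref{thm:main}(b) for odd $d$ follow from the even case, applied to $A\otimes\Cl$. In their proofs we assume that $d$ is even.

\section{The universal deformation}\label{sec:univ}

In this section we express the deformation of Lemma~\ref{lem:first} in terms of graphs. Nothing here depends on $\CC$.

\subsection{Graphs with a special vertex}

Introduce operations $\theta$ and $\varphi$ with one input and no output, of degrees $-1$ and $-2$, with $\partial\theta=\varphi$. Let $\NN(g,k,l)$ be the complex of formal composites
\[\theta\circ X+\varphi\circ Y,\qquad X,Y\in\PP(g,k,l+1),\]
modulo the relation $\varphi\circ Y=0$ whenever $B\circ Y=0$. These compositions take place at the last output, whose white vertex we call \emph{special}. Sewing at the inputs and at the other outputs preserves the relation. So $\widetilde\PP=\PP\oplus\NN$ is a dg properad in which $\NN$ is a square-zero ideal. The element $\mathsf v=\theta\circ B$ is closed of degree zero, and $\mathsf v\circ B=0$.

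\begin{lem}\label{lem:homology}
Let $V=\PP(g,k,l+1)$, with $B$ acting at the last output. The map
\[\big(V[u^{-1}],\partial+uB\big)\to\NN(g,k,l),\qquad\sum X_iu^{-i}\mapsto\mathsf v\circ X_0,\]
is a quasi-isomorphism.
\end{lem}

\begin{proof}
We adapt the usual comparison of cyclic complexes \cite[Section 2.2]{Lod}. Write $V=V'\oplus\mathsf sV'$. Here $V'$ is spanned by the graphs with no unit leaf at the special vertex, and $\mathsf s$ inserts one just before the starting half-edge. Let $\mathsf t$ move the starting half-edge by one step, and let $\mathsf N$ be the associated norm operator. As in the reduced Hochschild complex, $B$ equals $\mathsf{sN}$ on $V'$ and vanishes on $\mathsf sV'$. Therefore
\[\ker B/BV=\ker\mathsf N\oplus\mathsf s(V'/\mathsf NV').\]

Filter by the number of half-edges at the special vertex, not counting a unit leaf. The only expansions of that vertex which preserve this number split off the unit leaf with one of its two neighbors. They send $\mathsf sX$ to $(1-\mathsf t)X$. The associated graded complex is thus the cone of $1-\mathsf t:V'/\mathsf NV'\to\ker\mathsf N$, which is an isomorphism in characteristic zero. So $\ker B/BV$ is acyclic.

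Our map factors as
\[V[u^{-1}]\twoheadrightarrow\theta\circ BV\subset\theta\circ\ker B\subset\NN(g,k,l).\]
The kernel of the first arrow is a first quadrant bicomplex whose $uB$-homology consists of copies of $\ker B/BV$, so it is acyclic. The first inclusion has cokernel $\ker B/BV$, up to a shift. The cokernel of the second is a cone on the identity of $V/\ker B$.
\end{proof}

The proof also exhibits a basis of $\NN$. It consists of graphs whose special vertex is either labelled $\theta$ and has a starting half-edge, or is labelled $\varphi$ and has no starting half-edge and no unit leaf. These graphs have no automorphisms, as they are connected and have a labelled leaf.

\subsection{Evaluation}

\begin{defn}
A \emph{deformation datum} over a commutative dg algebra $R$ consists of
\begin{itemize}
\item[--] a finite dimensional space $W$ with an even non-degenerate pairing and a unit vector;
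\item[--] a unital cyclic \Ai-structure $\m=(\m_k)_{k\geq2}$ on $(W\otimes R,d_R)$;
\item[--] an even reduced cochain $Z=(Z_k)_{k\geq1}$ such that $\phi=d_RZ+[\m,Z]$ is cyclic and $\phi_1=0$.
\end{itemize}
\end{defn}

Lemma~\ref{lem:first} provides such a datum over $\K$. For any datum, define a functional on reduced chains by
\[\theta_Z(x_0|x_1|\cdots|x_n)=\pm\langle x_0,Z(x_1,\dots,x_n)\rangle.\]
Both $\theta_Z\circ B$ and $\tr\circ\Lie_Z$ apply $\langle\one,Z(\cdots)\rangle$ to the sum of the cyclic rotations of a word. We fix the overall sign of $\theta_Z$ so that
\begin{equation}\label{eq:thetaB}
\theta_Z\circ B=-\tr\circ\Lie_Z.
\end{equation}

Let $\varphi_Z$ be the differential of $\theta_Z$. By \cite[Lemma 2.32(2)]{AT}, it is $\langle x_0,\phi(x_1,\dots,x_n)\rangle$ up to an overall sign. Since $\phi$ is cyclic and reduced, $\varphi_Z$ factors through $B$. So we may define
\[\ev(\theta\circ X+\varphi\circ Y)=\theta_Z\circ\rho(X)+\varphi_Z\circ\rho(Y).\]
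The map $G+\xi\mapsto\rho(G)+\eps\,\ev(\xi)$ is then a morphism of dg properads defined on $\widetilde\PP$.

The next lemma lets us verify identities in $\NN$, signs included, by evaluating them. The argument is the invariant theory familiar from \cite{Kon}.

\begin{lem}\label{lem:faithful}
If $\xi\in\NN(g,k,l)$ and $\ev(\xi)=0$ for all deformation data, then $\xi=0$.
\end{lem}

\begin{proof}
Let $U$ be a large even hyperbolic space. Let $\m^0$ be the Frobenius algebra structure on $W=\K\one\oplus U\oplus\K\one^*$ with $xy=\langle x,y\rangle\one^*$ for $x,y\in U$. Let $R$ be the free graded commutative algebra on the coefficients of two odd reduced cyclic cochains $\overline\m$, $\phi$ and an even reduced cochain $Z$, all in arities at least two. Put $\m=\m^0+\overline\m$, and define
\[d_R\overline\m=-\tfrac12[\m,\m],\qquad d_RZ=\phi-[\m,Z],\qquad d_R\phi=-[\m,\phi].\]
The Jacobi identity gives $d_R^2=0$, so this is a deformation datum.

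Suppose $\xi\neq0$. Among the basis graphs occurring in $\xi$, choose $G$ with the most black vertices. Attach two more leaves in one corner of its special vertex, so that this vertex has valence at least three. Label the unit leaves by $\one$. Label all other half-edges by distinct basis vectors of $U$, in such a way that two labels are dual exactly when they form an edge. The labelled leaves define $k$ input chains, and the ordinary white vertices define $l$ output words. The words at the black and special vertices define a product of distinct generators of $R$.

Apply $\ev(\xi)$ to these inputs, and take the coefficient of these outputs and this monomial. By the maximality of $G$, no term containing $\m^0$ contributes. The vertices of a contributing term therefore carry exactly the chosen words. The input letters must fill the positions bearing their labels. The positions labelled $\one$ must be unit leaves, since $\one^*$ occurs in no word. The remaining positions can only be joined as in $G$. So exactly one term contributes, and the coefficient is, up to sign, that of $G$ in $\xi$. This is a contradiction.
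\end{proof}

\subsection{The variation of the TCFT}

For a deformation datum, $\m+\eps\phi$ is a unital cyclic structure. The map $\gamma=\id+\eps\Lie_Z$ is an isomorphism from its Hochschild complex to that of $\m$, and it commutes with $B$ \cite[Lemma 2.31]{AT}. Transporting the action of graphs gives a morphism of dg properads
\[\rho_\eps(G)=\gamma^{\otimes l}\circ\rho^{\m+\eps\phi}(G)\circ(\gamma^{-1})^{\otimes k}.\]

\begin{prop}\label{prop:tau}
There are maps $\tau:\PP(g,k,l)\to\NN(g,k,l)$ of degree zero and an element $\nu\in\NN(0,2,0)$ of degree one with the following properties.
\begin{enumerate}
\item[(1)] $\rho_\eps=\rho+\eps\,\ev\circ\tau$ for every deformation datum.
\item[(2)] $\id+\tau:\PP\to\widetilde\PP$ is a morphism of dg properads, and $\tau(B)=0$.
\item[(3)] $\nu$ is symmetric, $\nu\circ_1B=\nu\circ_2B$, and $\partial\nu=\tau(M)$.
\end{enumerate}
\end{prop}

\begin{proof}
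Two contractions of the same tensors along the same graph, both with Koszul signs, differ by an overall sign. We absorb this sign in the orientation whenever we represent an operator by a graph.

For a black vertex $w$ of $G$, let $G_w$ be the graph in which $w$ is made special. Then $\ev(\varphi\circ G_w)$ is $\rho(G)$ with $\m$ replaced by $\phi$ at $w$. Next, take an ordinary white vertex joined by one edge to a special vertex, which starts at that edge. Attach the input leaf either to the ordinary vertex, as its starting half-edge, or to the special vertex. After composition with $\theta$, these two graphs evaluate to the two sums in
\[\Lie_Z(x_0|\cdots|x_n)=\sum\pm\,x_0|\cdots|Z(\cdots)|\cdots|x_n+\sum\pm\,Z(\cdots,x_0,\cdots)|\cdots.\]
Let $\ell\in\NN(0,1,1)$ be their sum, and define
\[\tau(G)=\sum_w\varphi\circ G_w+\sum_{\text{outputs}}\ell\circ G-\sum_{\text{inputs}}G\circ\ell.\]
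This has degree zero and satisfies (1). Since $\rho_\eps$ is a morphism of dg properads with $\rho_\eps(B)=B$, the identities in (2) hold after every evaluation. By Lemma~\ref{lem:faithful} they hold in $\NN$.

For (3), recall that $\rho(M)$ can be written without the cyclic pairing \cite[Section 5]{She}. Its value on $(x_0|\cdots|x_m)\otimes(y_0|\cdots|y_n)$ is
\begin{equation}\label{eq:mukai}
\sum\pm\,\mathsf{str}\Big(c\mapsto\m\big(\mathbf x^{(3)},x_0,\mathbf x^{(1)},\m(\mathbf x^{(2)},c,\mathbf y^{(3)},y_0,\mathbf y^{(1)}),\mathbf y^{(2)}\big)\Big).
\end{equation}
This is a chain pairing for every unital \Ai-structure of finite rank, cyclic or not. Indeed, in the \Ai-relations at the two vertices, the terms with a third vertex on the trace cancel in pairs, and the other terms are the Hochschild differentials. Also, $B$ is self-adjoint for it. Applying $B$ to either argument forces one operation to be multiplication by the unit. In both cases what remains is $\mathsf{str}(c\mapsto\m(\mathbf x,c,\mathbf y))$, summed over the cyclic rotations of both words. This is the computation of $M\circ_1B=M\circ_2B$, and it does not use cyclicity.

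Apply \eqref{eq:mukai} to the \Ai-structure $\m+\eps(z\phi+dz\,Z)$ over $R[\eps][z,dz]$. Transport the result by $\id+\eps z\Lie_Z$, and symmetrize. We get a symmetric chain pairing for the undeformed differential, for which $B$ is self-adjoint. It has the form
\[\rho(M)+\eps\big(z\,\ev(\tau M)+dz\,\nu_Z\big),\]
where $\nu_Z$ is obtained from \eqref{eq:mukai} by replacing one copy of $\m$ by $Z$ and symmetrizing. Thus $\nu_Z=\ev(\nu)$ for a universal combination $\nu$ of four graphs with coefficients $\pm\frac12$. In each of them, one vertex of $M$ is made special, is labelled $\theta$, and starts at one of its two half-edges on the circle. The coefficient of $dz$ shows that the identities in (3) hold after every evaluation. Lemma~\ref{lem:faithful} finishes the proof.
\end{proof}

\subsection{Deformations of the string vertex}\label{subsec:rigid}

Write $\hg(\widetilde\PP,M)=\hg(\PP,M)\oplus\mathfrak n$, and give $\mathfrak n$ the twisted differential
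\[\eth+\iota+\hbar\Delta+\{\hV,-\}.\]
An element $\xi\in\mathfrak n$ of degree $-1$ is a cycle exactly when $\hV+\xi$ is a Maurer--Cartan element. Homologous cycles give gauge equivalent elements.

\begin{prop}\label{prop:rigid}
The space $H_{-1}(\mathfrak n)$ has dimension at most one.
\end{prop}

\begin{proof}
Put $n=k+l$, and order the types $(g,n)$ first by $2g-2+n$ and then by $g$. This gives a complete filtration, which $\Delta$ and $\{\hV,-\}$ strictly raise. The graded piece of type $(g,n)$ is $\bigoplus_{k\geq1}\NN(g,k,n-k)_{\sf hS}$, with differential $\eth+\iota$.

By Lemma~\ref{lem:homology}, the $\eth$-homology of the $k$-th summand is
\[\big(H_\bullet(M_{g,n+1})\otimes\mathsf{sgn}_k\big)_{S_k\times S_{n-k}}=\big(H_\bullet(M_{g,n+1})\otimes\Lambda^k\K^n\big)_{S_n}.\]
As in \cite[Theorem A]{CCT}, the map $\iota$ relabels an ordinary output as an input. So it acts by exterior multiplication with the sum of the basis vectors of $\K^n$. This Koszul complex is exact once the term $k=0$ is added. By \eqref{eq:degree}, the homology of our graded piece in degree $-1$ is therefore
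\begin{equation}\label{eq:group}
H_{6g-6+2n}(M_{g,n+1};\K)_{S_n}.
\end{equation}

For $g\geq1$, the homology of $M_{g,n+1}$ vanishes above degree $4g-3+n$ \cite{Har}. So \eqref{eq:group} is zero unless $(g,n)=(1,1)$. It is zero in that case too. Indeed, $M_{1,1}$ is rationally acyclic, and the elliptic involution acts by $-1$ on the first homology of the fiber of $M_{1,2}\to M_{1,1}$.

For $g=0$, the configuration space of $n$ points in the plane has homology $H_\bullet(M_{0,n+1})\otimes H_\bullet(S^1)$ as an $S_n$-module. Its coinvariants are $H_\bullet(S^1)$ \cite{Arn}. So \eqref{eq:group} is zero for $n>3$, and it is $\K$ for $n=3$.

The type $(0,3)$ comes first in our order. If the component of a cycle in that type is a boundary, we can remove its components one after another by subtracting boundaries. The process converges, so $H_{-1}(\mathfrak n)$ embeds in $\K$.
\end{proof}

We now construct two cycles in $\mathfrak n$, one for each side of \eqref{eq:deriv}.

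Let $\partial_{\psi\mathsf v}$ take the coefficient of $u^{-1}$ at one output and compose it with $\mathsf v$, summed over the outputs. It commutes with $\eth$, because $\mathsf v$ is closed and $\mathsf v\circ B=0$. As in Lemma~\ref{lem:Phi}(2), it is a derivation which commutes with $\iota$ and $\Delta$. Put
\[\eta=\lambda^{-1}\partial_{\psi\mathsf v}\hV.\]
The chains $\hV_{0,1,2}$ and $\hV_{0,2,1}$ have degrees zero and one, so they contain no negative power of $u$. Hence $\eta$ has only stable components, and it is a cycle of degree $-1$ in $\mathfrak n$.

For the second cycle, put
\[\widetilde\PP_z=\PP\oplus(\K[z,dz]\otimes\NN),\qquad M_z=M+z\,\tau(M)+dz\,\nu.\]
By Proposition~\ref{prop:tau}, the element $M_z$ is closed and satisfies \eqref{eq:annuli}. Setting $z=1$ gives a surjection
\[\hg(\widetilde\PP_z,M_z)\to\hg(\widetilde\PP,M+\tau M),\]
and $\hV+\tau\hV$ is a Maurer--Cartan element of the target. The curvature of any lift is a cycle in the kernel, for the differential twisted by $\hV$. The kernel is abelian. It is acyclic, because its graded pieces are already acyclic for $\eth$. So the lift can be corrected to a Maurer--Cartan element $\mathcal W_z$ with
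\begin{equation}\label{eq:W}
\mathcal W_1=\hV+\tau\hV,\qquad\mathcal W_0=\hV+\xi.
\end{equation}
This defines a cycle $\xi\in\mathfrak n$ of degree $-1$.

\section{Morita equivalences and CEI}\label{sec:morita}

\subsection{The translation formula}

We use Tu's computation for the ground field \cite{Tu1}, in the form of \cite[Example 6.1]{AT}. Let $s^{\sf can}(1)=1$, and let $e\in E$ be the corresponding element. Then, for $a\in\K^*$,
\begin{equation}\label{eq:point}
F_{g,n}^{\K,ae,s^{\sf can}}(\psi^{k_1}e,\dots,\psi^{k_n}e)=a^{2-2g-n}\int_{\overline M_{g,n}}\psi_1^{k_1}\cdots\psi_n^{k_n}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:transl}]
Take the family of Lemma~\ref{lem:family}, and let $L$ be the complex of $A_0$. The unital isomorphism $G_0^{-1}G_t$ identifies the complex of $A_t$ with $L\otimes R$, compatibly with $b$ and $B$. Let $\rho_t$ be the transported action of graphs. The pairing $\rho_t(M)$ induces the Mukai pairing on $H$ at infinitely many values of $t$, and hence over $R$. So $\Phi(\rho_t(M),\rho_t(\hV))$ is defined over $R=\K[t,\delta^{-1}]$. By Lemma~\ref{lem:Phi}(1), it specializes to $F^{\CC,\Omega+tv,s}$. This proves the rationality.

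Since $\Omega$ is arbitrary, it suffices to prove \eqref{eq:deriv} at $t=0$. Write $F+\eps\dot F$ for the value of the family at $t=\eps$. We evaluate graphs on the deformation datum of Lemma~\ref{lem:first}. For a cycle $\zeta\in\mathfrak n$ of degree $-1$, define $D(\zeta)$ by
\[\Phi\big(\rho(M),\rho(\hV)+\eps\,\ev(\zeta)\big)=F+\eps D(\zeta).\]
It depends only on the homology class of $\zeta$. Naturality under $\eps\mapsto c\eps$ gives $D(c\zeta)=cD(\zeta)$ for all $c\in\K$.

Evaluating $(M_z,\mathcal W_z)$ gives a pairing and a Maurer--Cartan element over $\K[\eps][z,dz]$. At $z=1$ they are $\rho_\eps(M)$ and $\rho_\eps(\hV)$, by Proposition~\ref{prop:tau}(1) and \eqref{eq:W}. At $z=0$ they are $\rho(M)$ and $\rho(\hV)+\eps\,\ev(\xi)$. So Lemma~\ref{lem:Phi}(1) gives
\[D(\xi)=\dot F.\]
By \eqref{eq:thetaB} and Lemma~\ref{lem:first}, the functional $\ev(\mathsf v)$ represents $v$. So Lemma~\ref{lem:Phi}(2) gives
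\[D(\eta)=\lambda^{-1}\partial_{\psi v}F.\]

Now take $\CC=\K$ and $\Omega=v=e$. By Theorem~\ref{thm:def} we may use \eqref{eq:point}, which gives
\[F_{0,4}(\psi e,e,e,e)=1,\qquad\dot F_{0,3}(e,e,e)=-1.\]
The first equality shows that $[\eta]\neq0$. Proposition~\ref{prop:rigid} then gives $[\xi]=c[\eta]$ for some $c\in\K$, and the second equality forces $c=-1$. The classes $[\xi]$ and $[\eta]$ do not depend on the category. Therefore $\dot F=-\lambda^{-1}\partial_{\psi v}F$ for every $\CC$, which is \eqref{eq:deriv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Apply Theorem~\ref{thm:transl} with $v=\Omega'-\Omega$, so that $T=-\psi v$. Iterating \eqref{eq:deriv} shows that \eqref{eq:series} is the Taylor series of $F_{g,n}^{\CC,\Omega+tv,s}(a_1,\dots,a_n)$. Since $\delta(1)\neq0$, we get $F^{\CC,\Omega',s}=\mathcal T_TF^{\CC,\Omega,s}$. Proposition~\ref{prop:giv} gives $F^{\CC,\Omega',s'}=\mathcal G_PF^{\CC,\Omega',s}$. By Theorem~\ref{thm:def}, the push-forward of $F^{\CC,\Omega',s'}$ is $F^{\DD,\Omega_\DD,s_\DD}$.
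\end{proof}

\subsection{Recovering the pair from genus zero}

The class $\omega$ identifies $H$ with $HH^\bullet(\CC)$. The cup product then becomes a product $*$ on $H$ with unit $\omega$. With the Mukai pairing, it makes $H$ a commutative Frobenius algebra \cite[Theorem 2.4]{AT2}. The pair of pants graph acts by the transpose of this product. In this subsection we use $s$ to identify $E$ with $H[[\psi]]$.

\begin{lem}\label{lem:top}
If $a_1,\dots,a_n\in H$ and $\sum k_i\geq n-3$, then
\[F^{\CC,\Omega,s}_{0,n}(\psi^{k_1}a_1,\dots,\psi^{k_n}a_n)=\langle\omega,a_1*\cdots*a_n\rangle_{\sf Muk}\int_{\overline M_{0,n}}\psi_1^{k_1}\cdots\psi_n^{k_n}.\]
The integral is $(n-3)!/\prod k_i!$ if $\sum k_i=n-3$, and it is zero otherwise.
\end{lem}

\begin{proof}
We use the degree count of \cite[Lemma 2.7]{HY}. By \cite[Theorem 9.1]{CT}, the left side is a sum over decorated trees with one incoming leg. The vertices carry string vertices, and every other input lies on an edge. The legs carry $S^{\pm1}=\id+O(u)$.

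By \eqref{eq:degree}, the string vertices in a tree with $q$ edges have total degree at most $2(n-3)-q$. The $i$-th insertion needs a factor $u^{-j}$ with $j\geq k_i$, and this factor has degree $2j$. So a contribution requires $q=0$ and $\sum k_i=n-3$, and it involves only ribbon graphs of degree zero. The moduli space is connected, so these graphs all act on homology by the iterated coproduct, up to their orientation. The left side is therefore $\langle\omega,a_1*\cdots*a_n\rangle_{\sf Muk}$ times a number depending only on the $k_i$. This number is given by \eqref{eq:point}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
By Theorem~\ref{thm:def}, it is enough to show that two pairs on $\CC$ with the same genus zero tensors are equal. By Lemma~\ref{lem:top}, the tensor $F_{0,3}$ determines the product $*$, and hence its unit. So $\omega=\omega'$. In particular $\delta$ is constant, and \eqref{eq:series} is a finite sum.

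Suppose that the pairs differ. Let $r\geq1$ be maximal such that they agree modulo $\psi^r$. Then $T=\psi^{r+1}w+\cdots$ for some even $w\in H$. Expanding the definition of $P$ gives
\[P=\sum_{i+j=r-1}(-1)^j(\psi^i\otimes\psi^j)\,Q+(\text{terms with }i+j\geq r).\]
Here $Q\in H\otimes H\cong\End(H)$ is, up to sign, the coefficient of $u^r$ in $s^{-1}s'$. By the choice of $r$, we have $(w,Q)\neq(0,0)$.

Fix $k\geq0$ and $a,b\in H$, and put $N=k+r+1$. Evaluate $F^{\CC,\Omega',s'}_{0,N+2}-F^{\CC,\Omega,s}_{0,N+2}$ on $\psi^ka$, $b$ and $N$ copies of $\omega$. By part (a), the result is a sum over trees with $q$ edges and $m$ insertions of $T$, where $q+m\geq1$. By Lemma~\ref{lem:top}, a non-zero term satisfies
\[k+m(r+1)+q(r-1)\leq N-1+m-q.\]
This means $q+m\leq1$. So only one insertion of $T$ or one edge occurs, and Lemma~\ref{lem:top} computes every vertex.

The insertion of $T$ contributes $\binom{N}{r+1}\langle a,w*b\rangle_{\sf Muk}$. For an edge carrying $\psi^i\otimes\psi^j$, the vertex with $\psi^ka$ and $\psi^i$ contributes the factor $\binom{k+i}{i}$. The other vertex has $j+2$ legs, which may or may not include $b$. The edges therefore contribute $\langle a,\alpha\,Qb+\beta\,(Q\omega)*b\rangle_{\sf Muk}$, where
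\begin{align*}
\alpha&=\sum_{i+j=r-1}(-1)^j\binom{k+i}{i}\binom{N}{j+1}=\binom{k+r}{r}-(-1)^r,\\
\beta&=\sum_{i+j=r-1}(-1)^j\binom{k+i}{i}\binom{N}{j+2}=r\binom{N}{r+1}.
\end{align*}
The closed forms come from the coefficients of $x^r$ and $x^{r+1}$ in $(1-x)^{-k-1}(1-x)^N=(1-x)^r$.

The total vanishes for all $a$, so for all $k\geq0$ we have
\[\binom{k+r+1}{r+1}(w+rQ\omega)*b+\left(\binom{k+r}{r}-(-1)^r\right)Qb=0.\]
The two coefficients are polynomials in $k$ of degrees $r+1$ and $r$. Hence $Qb=0$ for all $b$, and then $w=0$. This contradicts the choice of $r$.
\end{proof}

\section{Examples and Applications}\label{sec:app}

\subsection{Finite formulas}

Rescaling the cyclic pairing by $a\in\K^*$ gives \cite[Section 9.1]{CT}
\begin{equation}\label{eq:scale}
F_{g,n}^{\CC,a\Omega,s}=a^{2-2g-n}F_{g,n}^{\CC,\Omega,s}.
\end{equation}

\begin{cor}\label{cor:finite}
Suppose that $\omega'=a(1+y)\cdot\omega$, with $a\in\K^*$ and $y\in HH^{even}(\CC)$ nilpotent. This holds for all $\Omega$ and $\Omega'$ if $HH^{even}(\CC)$ is local with residue field $\K$. Put $T=\psi(\Omega-a^{-1}\Omega')$. Then
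\[F_{g,n}^{\CC,\Omega',s}(a_1,\dots,a_n)=a^{2-2g-n}\sum_{m\geq0}\frac1{m!}F_{g,n+m}^{\CC,\Omega,s}(T,\dots,T,a_1,\dots,a_n),\]
and only finitely many terms are non-zero.
\end{cor}

\begin{proof}
On the line from $\Omega$ to $a^{-1}\Omega'$ we have $\delta(t)=\delta(0)\det(1+ty)$, where $y$ acts on the generating algebra through its center. Since $y$ is nilpotent, $\delta$ is constant, and \eqref{eq:series} is a polynomial. Now apply \eqref{eq:scale}. In the local case, $\omega$ and $\omega'$ are free generators of the same $HH^\bullet(\CC)$-module, so they differ by a unit, which has the stated form.
\end{proof}

\begin{ex}
Let $W\in\K[[x_1,\dots,x_m]]$ have an isolated singularity. The category $\mathsf{MF}(W)$ is smooth and proper, and its Hochschild cohomology is the Jacobian ring \cite{Dyc}. This ring is local with residue field $\K$. So the CEI for one Calabi--Yau structure and one splitting determine those for all others by finite sums. The same sums compare the CEI of any two singularities with Morita equivalent categories.
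\end{ex}

\begin{ex}
For $\CC=\K$, condition \eqref{eq:unital} holds on the object $\K$ only when $\Omega$ is a multiple of $e$. The description of the unital pairs in \cite[Example 6.1]{AT} refers to this generator. On $\K\oplus\K[1]$ every $\Omega$ is allowed. Take $\Omega=\exp(-\sum_{j\geq1}b_j\psi^j)e$. Corollary~\ref{cor:finite} and the push-forward formula for $\psi$-classes \cite{KMZ} give
\[F^{\K,\Omega,s^{\sf can}}_{g,n}(\psi^{k_1}e,\dots,\psi^{k_n}e)=\int_{\overline M_{g,n}}\exp\Big(\sum_jb_j\kappa_j\Big)\psi_1^{k_1}\cdots\psi_n^{k_n}.\]
This is the even counterpart of the formula of He--Yang \cite{HY} for $\Cl$.
\end{ex}

\subsection{Potentials on the space of Calabi--Yau structures}

Taking $v=\Omega$ in \eqref{eq:deriv} and using \eqref{eq:scale} gives the dilaton equation of \cite{ST} for every pair $(\Omega,s)$:
\begin{equation}\label{eq:dilaton}
F_{g,n+1}(\psi\Omega,a_1,\dots,a_n)=(2g-2+n)F_{g,n}(a_1,\dots,a_n).
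\end{equation}
For $g\geq2$, define $F_g^s(\Omega)=\frac1{2g-2}F_{g,1}^{\CC,\Omega,s}(\psi\Omega)$, as is done for Calabi--Yau $3$-folds in \cite[Section 6.3]{AT}.

\begin{cor}
For $g\geq2$ and even $v\in E$, the function $F_g^s(\Omega-tv)$ is rational in $t$, with Taylor series
\[F_g^s(\Omega)+\sum_{n\geq1}\frac{t^n}{n!}F_{g,n}^{\CC,\Omega,s}(\psi v,\dots,\psi v).\]
\end{cor}

\begin{proof}
Rationality follows from Theorem~\ref{thm:transl}. By \eqref{eq:deriv} and \eqref{eq:dilaton}, the derivative of $F_g^s$ in the direction $v$ is
\[\frac{F_{g,1}(\psi v)-F_{g,2}(\psi v,\psi\Omega)}{2g-2}=-F_{g,1}(\psi v).\]
The higher derivatives are given by \eqref{eq:deriv}.
\end{proof}

\begin{thebibliography}{CCT}

\bibitem[AT]{AT} L. Amorim, J. Tu, \emph{On the Morita invariance of Categorical Enumerative Invariants}, arXiv:2209.02744.

\bibitem[AT2]{AT2} L. Amorim, J. Tu, \emph{Categorical primitive forms of Calabi--Yau $A_\infty$-categories with semi-simple cohomology}, arXiv:1909.05319.

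\bibitem[Arn]{Arn} V. I. Arnold, \emph{On some topological invariants of algebraic functions}, Trans. Moscow Math. Soc. 21 (1970).

\bibitem[CCT]{CCT} A. C\u ald\u araru, K. Costello, J. Tu, \emph{Categorical Enumerative Invariants, I: String vertices}, arXiv:2009.06673.

\bibitem[CT]{CT} A. C\u ald\u araru, J. Tu, \emph{Effective Categorical Enumerative Invariants}, arXiv:2404.01499.

\bibitem[Cos1]{Cos1} K. Costello, \emph{Topological conformal field theories and Calabi--Yau categories}, Adv. Math. 210 (2007).

\bibitem[Cos2]{Cos2} K. Costello, \emph{The partition function of a topological field theory}, J. Topol. 2 (2009).

\bibitem[Dyc]{Dyc} T. Dyckerhoff, \emph{Compact generators in categories of matrix factorizations}, Duke Math. J. 159 (2011).

\bibitem[ES]{ES} D. Egas Santander, \emph{Comparing fat graph models of moduli space}, arXiv:1508.03433.

\bibitem[Giv]{Giv} A. Givental, \emph{Gromov--Witten invariants and quantization of quadratic Hamiltonians}, Mosc. Math. J. 1 (2001).

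\bibitem[Har]{Har} J. Harer, \emph{The virtual cohomological dimension of the mapping class group of an orientable surface}, Invent. Math. 84 (1986).

\bibitem[HY]{HY} Y. He, Z. Yang, \emph{Categorical enumerative invariants and semisimple cohomological field theories}, arXiv:2612.40500.

\bibitem[KMZ]{KMZ} R. Kaufmann, Yu. Manin, D. Zagier, \emph{Higher Weil--Petersson volumes of moduli spaces of stable $n$-pointed curves}, Comm. Math. Phys. 181 (1996).

\bibitem[Kon]{Kon} M. Kontsevich, \emph{Formal (non)commutative symplectic geometry}, The Gelfand Mathematical Seminars 1990--1992, Birkh\"auser, 1993.

\bibitem[KS]{KS} M. Kontsevich, Y. Soibelman, \emph{Notes on $A_\infty$-algebras, $A_\infty$-categories and non-commutative geometry}, Lecture Notes in Phys. 757, Springer, 2009.

\bibitem[Lod]{Lod} J.-L. Loday, \emph{Cyclic homology}, second edition, Springer, 1998.

\bibitem[SZ]{SZ} A. Sen, B. Zwiebach, \emph{Quantum background independence of closed-string field theory}, Nuclear Phys. B 423 (1994).

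\bibitem[ST]{ST} Y. Shen, J. Tu, \emph{B-model Categorical Enumerative Invariants and holomorphic anomaly equations}, arXiv:2606.07960.

\bibitem[She]{She} N. Sheridan, \emph{Formulae in noncommutative Hodge theory}, J. Homotopy Relat. Struct. 15 (2020).

\bibitem[Shk]{Shk} D. Shklyarov, \emph{Hirzebruch--Riemann--Roch-type formula for DG algebras}, Proc. Lond. Math. Soc. 106 (2013).

\bibitem[Tu1]{Tu1} J. Tu, \emph{Categorical enumerative invariants of the ground field}, arXiv:2103.01383.

\bibitem[Tu2]{Tu2} J. Tu, \emph{Geometry from B-model categorical enumerative invariants}, arXiv:2612.31896.

\bibitem[WW]{WW} N. Wahl, C. Westerland, \emph{Hochschild homology of structured algebras}, Adv. Math. 288 (2016).

\end{thebibliography}

\end{document}
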